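\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\den}{\simeq_{\bbr}}
\newcommand{\red}{\geq_{\bbr}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\scrs}{\mathscr{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wind}{wind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$\bbr$-tree reductions and orbit spaces]{On $\bbr$-tree reductions, space-filling curves, and orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A \emph{geodesic $\bbr$-tree reduction} of a path is the result of deleting one-dimensional backtracking from it. Brazas, Conner, Fabel, and Kent showed that any two homotopic paths are reductions of a common path. We prove that a single path reduces to every stage of a given homotopy, and we deduce exactly which sets of paths in a locally simply connected metric space are reductions of one path. For a Lipschitz homotopy the common path can be made H\"older with every exponent below $1/2$, but in general not with exponent $1/2$. We also find the exact range of exponents for pairs of H\"older paths in a manifold. Finally, we characterize the metrizable orbit spaces of $\bbr$-trees for which the quotient map has unique path lifting. They occur in every dimension.
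\end{abstract}

\maketitle

\section{Introduction}

Berestovskii and Plaut \cite{BP} realized every length space as the orbit space of a free action on an $\bbr$-tree in such a way that rectifiable paths lift uniquely. Their tree consists of paths from which all backtracking has been deleted. The same operation underlies the covering theory of one-dimensional spaces \cite{CC,FZ} and the uniqueness theorems for the signature of a path \cite{HL,BGLY}. Brazas, Conner, Fabel, and Kent \cite{BCFK} discovered that it behaves quite differently on arbitrary continuous paths.

A path $\alpha$ in $X$ \emph{lifts uniquely} through $p:E\to X$ if each point of $p^{-1}(\alpha(0))$ is the initial point of exactly one lift of $\alpha$. When all paths do, $p$ is a \emph{UPL map}. The authors of \cite{BCFK} ask which spaces are orbit spaces of $\bbr$-trees with a UPL quotient map, and they prove that such a space contains no disc. We answer the question for metrizable spaces. Groups act by homeomorphisms throughout (for isometries, see Remark \ref{isometric}). Call a space $X$ \emph{lean} if there is no light map $\bbd^2\to X$, that is, no map with totally disconnected fibers.

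\begin{theorem}\label{orbit}
A metrizable space $X$ is the orbit space of a group action on an $\bbr$-tree whose quotient map is a UPL map if and only if $X$ is connected, locally path-connected, and lean.
\end{theorem}

Being lean is strictly stronger than containing no disc. It is much weaker than being one-dimensional, as there are lean Peano continua of every dimension (Remark \ref{examples}).

Over a manifold, one can therefore arrange unique lifting of rectifiable paths but not of all paths. The next result locates the transition. For a non-decreasing function $\omega:(0,1]\to(0,\infty)$, a path $\alpha$ is \emph{$\omega$-continuous} if $d(\alpha(t),\alpha(t'))\leq C\omega(|t-t'|)$ for some $C$ and all $t\neq t'$.

\begin{theorem}\label{modulus}
Let $M$ be a connected Riemannian manifold of dimension at least two. There is a group action on an $\bbr$-tree with orbit space $M$, for which every $\omega$-continuous path lifts uniquely, if and only if $\liminf_{t\to0}\omega(t)/\sqrt t=0$.
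\end{theorem}

The obstructions in both theorems come from backtracking. Write $\gamma\red\beta$ when $\beta$ is a geodesic $\bbr$-tree reduction of $\gamma$ (Definition \ref{defred}), and call $\gamma$ an \emph{upper bound} for a set of paths if it reduces to each of them. The main theorem of \cite{BCFK} states that two homotopic paths always have an upper bound. Since $\red$ is transitive, so do finitely many. Our main theorem gives one upper bound for all the paths that a homotopy passes through.

\begin{theorem}\label{main}
Let $H:[0,1]^2\to X$ be a homotopy rel.\ endpoints in a topological space, with stages $H_s=H(\cdot,s)$.
\begin{enumerate}
\item There is a path $\gamma$ such that $\gamma\red H_s$ for every $s\in[0,1]$.
\item If $X$ is a metric space and $H$ is Lipschitz, then $\gamma$ can be chosen to be $\eta$-H\"older for all $\eta<1/2$.
\item There is a Lipschitz $H$ in $\bbr^2$ for which no such $\gamma$ is $1/2$-H\"older.
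\end{enumerate}
\end{theorem}

Parts (1) and (2) come from a property of Lebesgue's space-filling curve: it reduces to \emph{every} monotone arc that crosses the square from corner to corner. Part (1) leads to a complete description of the sets of paths that have an upper bound. We call a space \emph{locally simply connected} if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that any two points of $V$ are joined by a path in $U$ and every loop in $V$ contracts in $U$.

\begin{theorem}\label{bounded}
A non-empty set of paths in a locally simply connected metric space has an upper bound if and only if its members are mutually homotopic and can be reparameterized, by increasing homeomorphisms, to form a relatively compact set in the sup-metric.
\end{theorem}

For example, in a complete Riemannian manifold one path reduces to all paths of length at most $L$ in a given homotopy class. The local hypothesis cannot be omitted, even for Peano continua (Remark \ref{earring}). For two paths, we determine all possible H\"older exponents.

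\begin{theorem}\label{holder}
Let $M$ be a Riemannian manifold of dimension at least two and let $\theta,\eta\in(0,1]$. Every pair of homotopic $\theta$-H\"older paths in $M$ has an $\eta$-H\"older upper bound if and only if $\eta\leq1/2$ and $\eta<\theta$.
\end{theorem}

Thus two homotopic Lipschitz paths have a $1/2$-H\"older upper bound, although a Lipschitz homotopy between them need not.

The closest earlier work besides \cite{BCFK} is its sequel \cite{BCFK2}. There the two-path theorem is reproved by showing that Sierpi\'nski's curve in a right triangle reduces both to the hypotenuse and to the legs, through Lipschitz maps of trees. We use that construction (Lemma \ref{sierpinski}) for the existence half of Theorem \ref{holder}, and the non-existence half of Theorem \ref{modulus} is a short deduction from it. For paths in $\bbr^n$ of finite $p$-variation with $p<2$, an $\bbr$-tree of reduced paths appears in \cite{BGLY}; see also \cite{MPS}. The tree that we build is modeled on the generalized universal covering of \cite{FZ}.

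\subsection*{Outline of paper}
Section \ref{sec:limits} recalls the two basic relations on paths and shows that one of them passes to uniform limits. Section \ref{sec:lebesgue} studies Lebesgue's curve, and Section \ref{sec:main} proves Theorems \ref{main} and \ref{bounded}. Theorem \ref{holder} is proved in Section \ref{sec:holder}, and Theorems \ref{orbit} and \ref{modulus} in Section \ref{sec:orbit}. The Appendix, Section \ref{appendix}, proves the obstruction used for Theorem \ref{main}(3).

\section{$\bbr$-tree homotopy and uniform limits}\label{sec:limits}

Let $I=[0,1]$. Maps are continuous, homotopies of paths fix endpoints, $\alpha\beta$ is a concatenation, and $\ov\alpha$ is the reverse of $\alpha$. In an $\bbr$-tree, $[a,b]$ is the arc from $a$ to $b$; it lies in every connected set containing $a$ and $b$. A \emph{dendrite} is a Peano continuum with no simple closed curve. By \cite[Theorem 5.1]{MO}, every connected, locally path-connected metrizable space with no simple closed curve is homeomorphic to an $\bbr$-tree. In particular, dendrites are. The following relations are taken from \cite{BCFK}.

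\begin{definition}\label{defred}
Let $\gamma,\beta:I\to X$ be paths. We write $\gamma\den\beta$, and call the paths \emph{$\bbr$-tree homotopic}, if there are an $\bbr$-tree $T$, a map $f:T\to X$, and paths $u,r:I\to T$ with the same initial point and the same terminal point such that $f\circ u=\gamma$ and $f\circ r=\beta$. If $r$ can be taken injective, then $\beta$ is a \emph{geodesic $\bbr$-tree reduction} of $\gamma$ and we write $\gamma\red\beta$.
\end{definition}

\begin{remark}\label{basic}
We use the following elementary facts freely.
\begin{enumerate}
\item Both relations are preserved by composing with a map, and by reparameterizing either path by an increasing homeomorphism. The relation $\den$ is compatible with concatenation.
\item If $\gamma\den\beta$ and $\beta$ is injective, then $\gamma\red\beta$.
\item If $\gamma\den\beta$, then $\gamma$ and $\beta$ are homotopic within $\gamma(I)\cup\beta(I)$. Hence a simple closed curve does not factor through a loop in an $\bbr$-tree.
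\item Paths that are homotopic in a finite graph are $\bbr$-tree homotopic, as one sees by lifting to the universal cover.
\end{enumerate}
\end{remark}

\begin{lemma}\label{limit}
If $\alpha_n\den\beta_n$ in a metric space $(X,d)$, and $\alpha_n\to\alpha$ and $\beta_n\to\beta$ uniformly, then $\alpha\den\beta$.
\end{lemma}

\begin{proof}
Write $\lambda_n=\alpha_n\ov{\beta_n}=f_n\circ\ell_n$, where $\ell_n$ is a loop in an $\bbr$-tree, and set $\lambda=\alpha\ov\beta$. The formula $D_n(s,t)=\diam f_n([\ell_n(s),\ell_n(t)])$ defines a pseudometric on $I$ with $D_n(0,1)=0$ and
\[d(\lambda_n(s),\lambda_n(t))\leq D_n(s,t)\leq\diam\lambda_n([s,t]).\]
The $D_n$ are therefore bounded and equicontinuous, and we may assume that they converge uniformly to a continuous pseudometric $D$. Let $Y$ be the metric quotient of $(I,D)$. The projection $\ell:I\to Y$ is a surjective loop through which $\lambda$ factors continuously. It remains to show that the Peano continuum $Y$ has no simple closed curve.

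Suppose it has one, and divide it into three arcs at points $\ell(a),\ell(b),\ell(c)$. For some $\epsilon>0$, no point of $Y$ is within $3\epsilon$ of all three arcs. Along each arc choose a finite chain from end to end with steps shorter than $\epsilon$. Lift the chain points to $I$, using $a,b,c$ for the ends. Fix $n$ with $|D_n-D|<\epsilon$, and let $m$ be the center of the tripod spanned by $\ell_n(a),\ell_n(b),\ell_n(c)$. Then $m=\ell_n(t_*)$ for some $t_*$. Each of the three chains has consecutive points $t,t'$ with $m\in[\ell_n(t),\ell_n(t')]$. For these, $D_n(t_*,t)\leq D_n(t,t')<2\epsilon$, and so $D(t_*,t)<3\epsilon$. Thus $\ell(t_*)$ is within $3\epsilon$ of all three arcs, a contradiction.
\end{proof}

We also recover a case of \cite[Lemma 2.4]{BCFK}.

\begin{corollary}\label{pauses}
If $\gamma\den\beta\circ m$ in a metric space, where $m:I\to I$ is a non-decreasing surjection, then $\gamma\den\beta$.
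\end{corollary}

\begin{proof}
Let $h_n$ be the inverse of the homeomorphism $(1-\frac1n)m+\frac1n\mathrm{id}$. Then $\gamma\den\beta\circ m\circ h_n$, and $m\circ h_n\to\mathrm{id}$ uniformly.
\end{proof}

\section{Lebesgue's curve and monotone paths}\label{sec:lebesgue}

A \emph{monotone path} in an axis-parallel square runs from the lower left corner to the upper right corner and has non-decreasing coordinates. The dyadic squares $Q\subseteq I^2$ of side $2^{-n}$ have \emph{level} $n$, and $\Gamma_n$ is the graph formed by their sides. Let $\pi_Q:I^2\to Q$ be the nearest point projection. It sends monotone paths in $I^2$ to monotone paths in $Q$, and $\pi_{Q'}\circ\pi_Q=\pi_{Q'}$ for $Q'\subseteq Q$.

Let $Q_1,Q_2,Q_3,Q_4$ be the lower left, lower right, upper left, and upper right quadrants of $Q$. For $i=1,2,3$, the \emph{connector} $c_i$ is the straight path from the upper right corner of $Q_i$ to the lower left corner of $Q_{i+1}$. All three connectors lie in the cross $C_Q$ formed by the two midlines of $Q$.

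Assign to each square $Q$ of level $n$ a closed interval $I_Q$ of length $4^{-n}/(n+1)$ as follows. The unit square receives $I$. The interval $I_Q$ is divided into $I_{Q_1},\dots,I_{Q_4}$, in this order, separated by three \emph{gaps of level $n$}, each of length
\[g_n=\frac{4^{-n}}{3(n+1)(n+2)}.\]
Given a monotone path $\beta$ in $I^2$, define a path $Z_n^\beta$ as follows. On each gap of level less than $n$, it traverses the corresponding connector at constant speed. On $I_Q$, for $Q$ of level $n$, it is a linear reparameterization of $\pi_Q\circ\beta$. Thus $Z_0^\beta=\beta$, and $Z_m^\beta(I_Q)\subseteq Q$ whenever $Q$ has level at most $m$. Consequently the $Z_n^\beta$ converge to a path $Z$ that does not depend on $\beta$, and
\begin{equation}\label{close}
|Z(t)-Z_n^\beta(t)|\leq\sqrt2\cdot2^{-n}\quad\text{for all }t.
\end{equation}
Up to parameterization, $Z$ is Lebesgue's space-filling curve \cite[Chapter 5]{Sagan}.

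\begin{lemma}\label{zmodulus}
The path $Z$ is $\omega$-continuous for $\omega(t)=\sqrt t\,(2+\log(1/t))$.
\end{lemma}

\begin{proof}
Let $\delta=t'-t>0$. We may assume that $g_{n+1}<\delta\leq g_n$ for some $n\geq0$. On gaps of level at most $n$, the speed of $Z$ is at most $2^{-n}/g_n$. These gaps have length at least $g_n$ and separate the intervals $I_Q$ of level $n+1$, so $[t,t']$ meets at most two of those intervals. Hence
\[|Z(t)-Z(t')|\leq2^{-n}+2\sqrt2\cdot2^{-n-1}\leq3\cdot2^{-n}.\]
Finally, $4^{-n}=12(n+2)(n+3)g_{n+1}\leq12(n+3)^2\delta$, and $n\leq\log(1/\delta)$ because $\delta\leq4^{-n}$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{step}
Let $Q$ have level less than $n$, let $\beta$ be a monotone path in $Q$ that lies in $\Gamma_n$, and set $\beta_i=\pi_{Q_i}\circ\beta$. Then $\beta$ is homotopic in $\Gamma_n$ to $\beta_1c_1\beta_2c_2\beta_3c_3\beta_4$.
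\end{lemma}

\begin{proof}
Cut $\beta$ at two times, one at which it meets the vertical midline and one at which it meets the horizontal midline. This writes $\beta$ as a concatenation $abc$ of possibly constant paths, with $a$ in $Q_1$, $b$ in $Q_j$ for some $j\in\{2,3\}$, and $c$ in $Q_4$. The projection $\pi_{Q_i}$ fixes $Q_i$ and sends the other three quadrants into $C_Q$. Therefore:
\begin{itemize}
\item $\beta_1$ is $a$ followed by a path in $C_Q$;
\item $\beta_j$ is $b$ preceded and followed by paths in $C_Q$;
\item $\beta_{5-j}$ lies in $C_Q$;
\item $\beta_4$ is a path in $C_Q$ followed by $c$.
\end{itemize}
So the long concatenation has the form $a\lambda b\lambda'c$, where $\lambda$ and $\lambda'$ are paths in $C_Q$. They are loops, since $abc$ is a path. As $C_Q$ is a tree contained in $\Gamma_n$, both loops contract in $\Gamma_n$.
\end{proof}

\begin{proposition}\label{lebesgue}
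We have $Z\den\beta$ for every monotone path $\beta$ in $I^2$.
\end{proposition}

\begin{proof}
Choose monotone paths $\beta^n$ in $\Gamma_n$ that converge uniformly to $\beta$. (Round the vertices of a fine inscribed polygon down to the grid and join them by staircases.) For $Q$ of level $k<n$, the path $\pi_Q\circ\beta^n$ lies in $\Gamma_n$. Applying Lemma \ref{step} to it for all such $Q$ shows that $Z_k^{\beta^n}$ and $Z_{k+1}^{\beta^n}$ are homotopic in $\Gamma_n$. Hence $Z_n^{\beta^n}$ is homotopic to $\beta^n$ in $\Gamma_n$, and $Z_n^{\beta^n}\den\beta^n$ by Remark \ref{basic}(4). By \eqref{close}, $Z_n^{\beta^n}\to Z$ uniformly. Now apply Lemma \ref{limit}.
\end{proof}

\section{A Proof of the Main Theorem}\label{sec:main}

Part (3) of Theorem \ref{main} rests on the following proposition, whose proof is given in the Appendix.

\begin{proposition}\label{obstruction}
Let $\gamma:I\to\bbr^2$ be a path. Suppose that for every $s\in I$ and all $v_1\leq\dots\leq v_m$ in $I$ there are times $t_1\leq\dots\leq t_m$ with $\gamma(t_i)=(v_i,s)$. Then $\gamma$ is not $1/2$-H\"older.
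\end{proposition}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $k:\bbr\to I$ be the nearest point projection. Define $F:I^2\to X$ by
\[F(x,y)=H\big(k(x+y-\tfrac12),\,k(x-y+\tfrac12)\big),\]
and set $\gamma=F\circ Z$. The map $F$ is constant on each of the corner triangles $\{x+y\leq\frac12\}$ and $\{x+y\geq\frac32\}$. Let $\pi:I^2\to B$ collapse each triangle to a point. Then $B$ is metrizable and $F=F'\circ\pi$ for a map $F':B\to X$.

Fix $s$ and let $b_s(t)=\frac12(s+t,\,1-s+t)$. This segment runs from one triangle to the other, $\pi\circ b_s$ is injective, and $F\circ b_s=H_s$. Adding a straight segment in each triangle extends $b_s$ to a monotone path $\beta_s$ in $I^2$. By Proposition \ref{lebesgue}, $\pi\circ Z\den\pi\circ\beta_s$. The latter path is $\pi\circ b_s$ with a pause at each end, so Corollary \ref{pauses} gives $\pi\circ Z\den\pi\circ b_s$. By injectivity, $\pi\circ Z\red\pi\circ b_s$. Composing with $F'$ yields $\gamma\red H_s$.

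(2) If $H$ is Lipschitz, so is $F$, and Lemma \ref{zmodulus} applies.

(3) Let $H_s$ be the polygonal path through $(-1,0)$, $(0,s)$, $(1,s)$, $(2,0)$, spending time $1/3$ on each edge. Suppose that $\gamma\red H_s$, with $f,u,r$ as in Definition \ref{defred}. The path $u$ covers the arc $r(I)$, and the first time at which it reaches $r(v)$ increases with $v$. So $\gamma$ visits the points of $H_s$ in order. If this holds for every $s$, then Proposition \ref{obstruction} applies.
\end{proof}

\begin{remark}
Theorem \ref{main} is sharp among H\"older exponents. We do not determine the optimal modulus of continuity between $\sqrt t$ and the modulus of Lemma \ref{zmodulus}.
\end{remark}

\subsection{Proof of Theorem \ref{bounded}}

\begin{proof}[Proof of Theorem \ref{bounded}]
Suppose that $\gamma$ is an upper bound for $\scrs$. Every $\beta\in\scrs$ is homotopic to $\gamma$ and lies in the compact set $\gamma(I)$. By the Arzel\`a--Ascoli theorem, it suffices to reparameterize $\scrs$ equicontinuously. For each $k\geq1$ choose $N_k$ so that $\gamma$ maps each interval $[j/N_k,(j+1)/N_k]$ to a set of diameter at most $1/k$.

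Given $\beta\in\scrs$, take $f,u,r$ as in Definition \ref{defred} and put $m(t)=\max\{v\mid r(v)\in u([0,t])\}$. This function is non-decreasing, with $m(0)=0$ and $m(1)=1$. If $m(t)<v\leq m(t')$, then $r(v)$ lies in $u([0,t'])$ but not in $u([0,t])$, so $\beta(v)\in\gamma([t,t'])$. Hence the points $m(j/N_k)$ divide $I$ into at most $N_k$ intervals whose images under $\beta$ have diameter at most $1/k$. Let $h_k$ be an increasing homeomorphism of $I$ that carries these intervals to intervals of equal length, and let $h=\sum_k2^{-k}h_k$. This is again an increasing homeomorphism of $I$. If $0\leq h(v')-h(v)<2^{-k}/N_k$, then $[v,v']$ contains none of the intervals chosen for $k$, and so $d(\beta(v),\beta(v'))\leq2/k$. The paths $\beta\circ h^{-1}$ therefore share a modulus of continuity.

Conversely, we may assume by Remark \ref{basic}(1) that $\scrs$ has compact closure $K$ in the space $\Omega$ of paths with the given endpoints. The space $\Omega$ is locally path-connected, by a standard argument. Namely, if $\beta$ is close to $\alpha$, subdivide $I$ finely, join $\alpha$ to $\beta$ by short paths at the subdivision points, and fill the resulting small loops with small discs. Compactness of $\alpha(I)$ makes these choices uniform. It follows that $K$ lies in one path component of $\Omega$. Since $K$ is compact, it also follows that any two sufficiently close points of $K$ are joined by a path in $\Omega$ of small diameter.

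Choose a map $\phi$ of the Cantor set onto $K$. Extend it across each complementary interval $(a,b)$ by a path in $\Omega$ whose diameter is within $b-a$ of the infimum over all paths from $\phi(a)$ to $\phi(b)$. These diameters tend to $0$, so the extension $\phi:I\to\Omega$ is continuous. It is a homotopy having every member of $\scrs$ as a stage, and Theorem \ref{main} finishes the proof.
\end{proof}

\begin{remark}\label{earring}
Let $\ell_n$ traverse the $n$th circle of the Hawaiian earring. The null-homotopic loops $\ell_n\ell_1\ov{\ell_1}\,\ov{\ell_n}$, $n\geq2$, converge uniformly, but they have no upper bound $\gamma$. Otherwise, for each $n$, some initial subpath $\gamma|_{[0,t_n]}$ would be homotopic to $\ell_n\ell_1$. Choose $n\neq m$ with $t_n\leq t_m$ so close that $\gamma|_{[t_n,t_m]}$ misses a point of the first circle. After retracting onto the three circles involved, we find that $\ell_1^{-1}\ell_n^{-1}\ell_m\ell_1$ lies in the subgroup $\langle\ell_n,\ell_m\rangle$ of the free group on $\ell_1,\ell_n,\ell_m$. This is false.
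\end{remark}

\section{Upper bounds for H\"older paths}\label{sec:holder}

Let $\Delta$ be a solid isosceles right triangle with hypotenuse $AB$ of length $1$. The altitude to $AB$ cuts $\Delta$ into two similar triangles. Repeating this $n$ times gives $2^n$ triangles of diameter $2^{-n/2}$. Their hypotenuses form a polygonal path $P_n$ from $A$ to $B$, which spends time $2^{-n}$ on each edge. Thus $P_0$ traverses the hypotenuse of $\Delta$ and $P_1$ traverses the legs. The uniform limit $P$ is Sierpi\'nski's curve \cite[Chapter 4]{Sagan}. It maps the $j$th dyadic interval of length $2^{-n}$ onto the $j$th triangle. Hence it is $1/2$-H\"older, and it carries Lebesgue measure to normalized area.

The following lemma is due to Brazas, Conner, Fabel, and Kent \cite{BCFK2}. We include the argument in the form we need.

\begin{lemma}\label{sierpinski}
There are an $\bbr$-tree $S$, a path $u:I\to S$, and a $1$-Lipschitz map $f:S\to\Delta$ such that $f\circ u=P$ and $f$ maps $[u(0),u(1)]$ isometrically onto $AB$. Moreover, $P\red P_0$ and $P\red P_1$.
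\end{lemma}

\begin{proof}
The path $P_{n+2}$ arises from $P_n$ by inserting, at the midpoint of each edge, a trip out and back along a segment of half the length. Start with $S_0=AB$, and attach a new edge for each such insertion. This gives finite metric trees $S_0\subseteq S_1\subseteq\cdots$, compatible $1$-Lipschitz maps $f_k:S_k\to\Delta$, and paths $u_k$ in $S_k$ from $A$ to $B$ with $f_k\circ u_k=P_{2k}$. The distance between $u_k$ and $u_{k+1}$ is $O(2^{-k})$. Take $S$ to be the completion of $\bigcup_kS_k$ and pass to the limit. This shows that $P\red P_0$. The two halves of $P$ are similar copies of $P$ whose hypotenuses are the legs of $\Delta$, so $P\red P_1$ as well.
\end{proof}

Write $\delta(z)$ for the distance from $z\in\Delta$ to $\partial\Delta$.

\begin{lemma}\label{extension}
Let $M$ be a connected Riemannian manifold and $0<\theta\leq1$. Every null-homotopic $\theta$-H\"older map $\partial\Delta\to M$ extends to a map $F:\Delta\to M$ such that, for some $C$ and all $r>0$,
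\[d(F(z),F(z'))\leq Cr\,(r+\delta(z))^{\theta-1}\quad\text{whenever }|z-z'|\leq r.\]
\end{lemma}

\begin{proof}
Embed $M$ as a closed submanifold of $\bbr^N$, and let $\Pi$ be a smooth retraction of a neighborhood onto $M$. On compact subsets of $M$, the Riemannian and Euclidean distances are comparable. Whitney's construction \cite[Chapter VI, \S2.2]{Stein} gives a $\theta$-H\"older extension $F_0:\Delta\to\bbr^N$ that is smooth in the interior, with $|\nabla F_0|\leq C\delta^{\theta-1}$.

Let $G:\Delta\to M$ be a continuous extension, and let $G_1:\Delta\to\bbr^N$ be a close smooth approximation of $G$. Let $\chi:\Delta\to I$ be smooth, equal to $1$ near $\partial\Delta$, and supported in a collar on which $F_0$ is close to $G$. Then $F=\Pi\circ(\chi F_0+(1-\chi)G_1)$ is defined and satisfies the same two estimates as $F_0$, with other constants. The gradient estimate gives the claim for $r\leq\delta(z)/2$, and the H\"older estimate gives it for $r>\delta(z)/2$.
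\end{proof}

For the negative results we bound winding numbers. The first paragraph of the next proof is the familiar fact that intersection graphs of subtrees are chordal \cite{Gavril}.

\begin{lemma}\label{winding}
Let $\gamma\den\alpha$ and $\gamma\den\beta$ in $\bbr^2$, where $\gamma$ is $\eta$-H\"older with constant $C$. If the open discs $B(z_j,r_j)$ are pairwise disjoint and miss $\alpha$ and $\beta$, then
\[\sum_j|\wind(\alpha\ov\beta,z_j)|\,r_j^{1/\eta}\leq2(10C)^{1/\eta}.\]
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$, $m\geq3$, be subcontinua of an $\bbr$-tree, indexed cyclically, such that consecutive ones meet. We claim that $A_{i-1}\cap A_{i+1}\neq\emptyset$ for some $i$. Fix a root $o$, let $a_i$ be the point of $A_i$ nearest to $o$, and choose $i$ with $a_i$ farthest from $o$. If $x\in A_i\cap A_k$, then $a_i$ and $a_k$ lie on $[o,x]$, and so $a_i\in[a_k,x]\subseteq A_k$. Thus both neighbors of $A_i$ contain $a_i$.

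Now fix one of the discs, $U=B(z,r)$. Cut $\alpha$, $\beta$, and $\gamma$ into pieces of diameter at most $r/10$, so that every piece of $\gamma$ except possibly the last has diameter exactly $r/10$. Let $\alpha',\beta',\gamma'$ be the polygons through the cut points. Choose $z'$ within $r/20$ of $z$ and on no segment joining two cut points. Let $K$ be the number of pieces of $\gamma$ that start within $r/4$ of $z$.

Factor $\gamma\ov\alpha$ through a loop in an $\bbr$-tree. Let $A_i$ be the image in the tree of the $i$th piece of this loop, and let $x_i\in\bbr^2$ be the initial point of that piece. If $A_i$ meets $A_k$, then $|x_i-x_k|\leq r/5$. By the claim, we may delete the vertices of the closed polygon $\gamma'\ov{\alpha'}$ one at a time, until two remain, in such a way that consecutive sets $A_i$ always meet. Deleting $x_i$ cuts off a triangle of diameter at most $r/5$. This changes the winding number about $z'$ by at most $1$, and does not change it unless $|x_i-z|\leq r/4$. Hence $|\wind(\gamma'\ov{\alpha'},z')|\leq K$. The same holds with $\beta$ in place of $\alpha$, so
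\[|\wind(\alpha\ov\beta,z)|=|\wind(\alpha'\ov{\beta'},z')|\leq2K.\]
Each of the $K$ pieces lies in $U$. None is the last piece, because $\gamma(1)\notin U$, so each lasts for time at least $(r/(10C))^{1/\eta}$. The sets $\gamma^{-1}(B(z_j,r_j))$ are disjoint subsets of $I$, and summing their measures proves the lemma.
\end{proof}

\begin{lemma}\label{gasket}
For $0<\theta<1$ there are $\theta$-H\"older paths $\alpha,\beta$ in $\bbr^2$ with the same endpoints that have no $\theta$-H\"older upper bound.
\end{lemma}

\begin{proof}
Put $\nu=1/\theta>1$ and $K_0=1$. Recursively, let $m_n\geq0$ be the largest integer for which $K_{n+1}=(2+3m_n)K_n$ is at most $2^{(n+1)\nu}$. By maximality,
\[\tfrac25\,2^{n\nu}\leq K_n\leq2^{n\nu}.\]
Since $\nu>1$, this forces $m_n\geq1$ for infinitely many $n$.

Stage $n$ of the Sierpi\'nski gasket consists of $3^n$ equilateral triangles of side $2^{-n}$, whose sides we call \emph{$n$-edges}. The open middle triangle that is removed from each is an \emph{$n$-hole}. Every $n$-edge belongs to exactly one triangle of stage $n$, and its midpoint is a vertex of that triangle's hole.

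Let $\beta=\alpha_0$ traverse a $0$-edge. Suppose that $\alpha_n$ traverses $K_n$ successive $n$-edges, each in time $1/K_n$. To obtain $\alpha_{n+1}$, replace each traversal by its first half, then $m_n$ counterclockwise circuits of the corresponding hole, then its second half. This path traverses $K_{n+1}$ successive $(n+1)$-edges, and we give them equal times. During the time that $\alpha_n$ spends on one edge, all later $\alpha_k$ remain in the triangle of that edge. So the $\alpha_n$ converge uniformly to a path $\alpha$ in the gasket, and $|\alpha(t)-\alpha(t')|\leq2\cdot2^{-n}$ whenever $|t-t'|\leq2^{-n\nu}$. Thus $\alpha$ is $\theta$-H\"older.

The holes are pairwise disjoint, and each $n$-hole contains a disc of radius $2^{-n}/7$. A circuit of a hole winds once about that hole and not at all about the others. The winding numbers of $\alpha\ov\beta$ about the $n$-holes therefore add up to $m_nK_n$. Since
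\[\sum_nm_nK_n2^{-n\nu}\geq\tfrac25\sum_nm_n=\infty,\]
Lemma \ref{winding} rules out a $\theta$-H\"older upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{holder}}

\begin{proof}[Proof of Theorem \ref{holder}]
We may assume that $M$ is connected. Let $\eta\leq1/2$ and $\eta<\theta$, and let $\alpha,\beta$ be homotopic $\theta$-H\"older paths. Put $\nu=1/\eta\geq2$. After decreasing $\theta$, we may assume that $1<\nu\theta\leq2$. Define $F$ on $\partial\Delta$ by $F\circ P_0=\alpha$ and $F\circ P_1=\beta$, and extend it by Lemma \ref{extension}. By Lemma \ref{sierpinski}, $F\circ P$ is an upper bound for $\alpha$ and $\beta$. It remains to reparameterize it.

Since $\nu\theta-2>-1$ and $P$ carries Lebesgue measure to normalized area, the function
\[w(t)=\int_0^t\delta(P(\tau))^{\nu\theta-2}\,d\tau\]
is finite, continuous, and strictly increasing. Let $t<t'$ and $r=C_0\sqrt{t'-t}$, where $C_0$ is a H\"older constant for $P$. Put $z=P(t)$. On $[t,t']$ we have $\delta\circ P\leq r+\delta(z)$. Using first $\nu\geq2$ and then $\nu\theta\leq2$, we obtain
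\begin{align*}
d(F(P(t)),F(P(t')))^\nu&\leq C^\nu r^\nu(r+\delta(z))^{\nu\theta-\nu}\\
&\leq C^\nu r^2(r+\delta(z))^{\nu\theta-2}\leq C^\nu C_0^2\,(w(t')-w(t)).
\end{align*}
Thus $F\circ P$ becomes $\eta$-H\"older when it is parameterized by $w/w(1)$.

For the converse, a chart and a cutoff function give Lipschitz maps $j:D\to M$ and $\rho:M\to\bbr^2$ with $\rho\circ j=\mathrm{id}$, where $D$ is any given closed disc in the plane. An upper bound for $j\circ\alpha$ and $j\circ\beta$ is carried by $\rho$ to one for $\alpha$ and $\beta$. So it suffices to give counterexamples in $\bbr^2$. If $\eta>1/2$, let $\alpha$ and $\beta$ be the two halves of the unit circle. The circle encloses on the order of $r^{-2}$ disjoint discs of radius $r$, and Lemma \ref{winding} excludes an $\eta$-H\"older upper bound as $r\to0$. If $\theta\leq\eta\leq1/2$, then every $\eta$-H\"older path is $\theta$-H\"older, and Lemma \ref{gasket} applies.
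\end{proof}

\section{Orbit spaces of $\bbr$-trees}\label{sec:orbit}

Part (3) of the next lemma extends a known property of one-dimensional spaces \cite[Theorem 3.7]{CC}.

\begin{lemma}\label{lean}
The following hold for metric spaces.
\begin{enumerate}
\item A countable union of closed lean subsets is lean.
\item Compact spaces of dimension at most one are lean, and so are $\bbr$-trees.
\item In a lean space, every null-homotopic loop factors through a loop in an $\bbr$-tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Baire's theorem, any map from $\bbd^2$ to the union sends some smaller disc into one of the subsets.

(2) A light map of compact metric spaces cannot lower dimension \cite[Theorem VI.7]{HW}. The image of a disc in an $\bbr$-tree is a dendrite, which has dimension at most one.

(3) Regard the loop as a map on the equator of $S^2$, and extend it over both hemispheres. The monotone-light factorization \cite{Whyburn} writes the extension as $S^2\to Y\to X$, with the first map monotone and onto and the second light. By Moore's theorem \cite{Moore} (see also \cite[Chapter IX]{Whyburn}), the Peano continuum $Y$ is a cactoid. In particular, every simple closed curve in $Y$ lies in a topological $2$-sphere in $Y$. Since $X$ is lean, $Y$ contains no such sphere. Hence $Y$ is a dendrite.
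\end{proof}

Call a path \emph{lean} if its image is. Arcs, constant paths, and subpaths and concatenations of lean paths are lean. By Lemma \ref{lean}(3) and Remark \ref{basic}(3), two lean paths are $\bbr$-tree homotopic exactly when they are homotopic in some compact lean set. So $\den$ is an equivalence relation on lean paths, and the classes form a groupoid.

\begin{proposition}\label{tree}
Every connected, locally path-connected metric space $X$ is the orbit space of a free action on an $\bbr$-tree for which every lean path lifts uniquely.
\end{proposition}

\begin{proof}
Fix $x_0\in X$. Let $T$ be the set of classes of lean paths starting at $x_0$, and let $G$ be the group of classes of lean loops at $x_0$. The endpoint map $p:T\to X$ is onto because $X$ is arcwise connected. The group $G$ acts freely by concatenation, and its orbits are the fibers of $p$. For $e\in T$ and a lean path $c$ starting at $p(e)$, let $e\cdot c$ be the class of the concatenation. Define
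\[d(e,e')=\inf\{\diam c(I)\mid c\text{ is lean and }e\cdot c=e'\}.\]
This is a $G$-invariant pseudometric for which $p$ is $1$-Lipschitz. Suppose that $d(e,e')=0$ and $e\cdot c=e'$. Then $c\den c_n$ for paths $c_n$ that converge uniformly to a constant path. By Lemma \ref{limit}, $c$ is $\bbr$-tree homotopic to that constant path, so $e=e'$. Thus $d$ is a metric.

A lean path $c$ starting at $p(e)$ has the \emph{standard lift} $t\mapsto e\cdot c|_{[0,t]}$. Its values at $t$ and $t'$ are at most $\diam c([t,t'])$ apart, so it is continuous. It follows that $T$ and its open balls are path-connected. Since nearby points of $X$ are joined by small arcs, $p$ is open. Hence $p$ induces a homeomorphism $T/G\to X$.

Let $q$ be any path in $T$. Subdivide it finely and join consecutive subdivision points by standard lifts of small lean paths. This shows that $q$ is the uniform limit of standard lifts $q_n$ having the same endpoints as $q$. The lean paths $c_n=p\circ q_n$ all lie in one class, so $p\circ q\den c_1$ by Lemma \ref{limit}. If $p\circ q$ is lean, we conclude that $q(1)=q(0)\cdot(p\circ q)$. Applying this to initial subpaths shows that every lift of a lean path is standard.

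Finally, suppose that $q$ is a loop. Then each $c_n$ contracts in a compact lean set, so it factors through a surjective loop $\ell_n$ in a dendrite. If $\ell_n(t)=\ell_n(t')$, then $c_n|_{[t,t']}$ contracts in its own image, and so $q_n(t)=q_n(t')$. Hence $q_n$ also factors through the quotient map $\ell_n$. By Lemma \ref{limit}, applied in $(T,d)$, the loop $q$ factors through a loop in an $\bbr$-tree. Thus $T$ contains no simple closed curve, and it is homeomorphic to an $\bbr$-tree.
\end{proof}

\subsection{Proof of Theorem \ref{orbit}}

\begin{proof}[Proof of Theorem \ref{orbit}]
In a lean space every path is lean, so Proposition \ref{tree} proves sufficiency. Conversely, let $p:T\to T/G=X$ be a UPL map. As a quotient of $T$, the space $X$ is connected and locally path-connected. Suppose that $f:\bbd^2\to X$ is light, and let $E$ be a path component of $\{(z,e)\in\bbd^2\times T\mid f(z)=p(e)\}$. The projection $E\to\bbd^2$ is a UPL map. By \cite[Lemma 1.2]{BCFK}, every UPL map from a path-connected space to $\bbd^2$ is a homeomorphism. Hence $f$ lifts to a map $\bbd^2\to T$. The lift is light, which contradicts Lemma \ref{lean}(2).
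\end{proof}

\begin{remark}\label{examples}
For each $n\in\{1,2,\dots,\infty\}$, Bing \cite{Bing} constructed an $n$-dimensional hereditarily indecomposable continuum $K$. It contains no arc, so it is lean. Embed $K$ in Hilbert space, map the Cantor set onto $K$, and extend linearly over $I$. The image is a Peano continuum consisting of $K$ and countably many segments. It is lean by Lemma \ref{lean}(1), and it has dimension $n$ by the countable sum theorem. So UPL orbit spaces of $\bbr$-trees occur in every dimension.

In the other direction, choose disjoint pairs of points in $\bbd^2$, with diameters tending to $0$, so that every non-empty open set contains a pair. Collapsing each pair gives a Peano continuum $X$. The quotient map is light, so $X$ is not lean. Yet $X$ contains no disc. Indeed, punctured discs are connected, so an embedded open disc could approach a collapsed pair through only one of its two points. It would therefore lift to an embedded open disc in $\bbd^2$. By invariance of domain the lift would contain a whole pair, contradicting injectivity in $X$.
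\end{remark}

\begin{remark}\label{isometric}
If $G$ acts faithfully by isometries of an $\bbr$-tree and the quotient map $p$ is a UPL map, then $p$ is a covering map. To see this, note that by uniqueness of lifts an element with a fixed point fixes everything. So every $g\neq1$ translates along an axis. Suppose that $g_ne\to e$ with $g_n\neq1$, and choose $k_n$ with $d(e,g_n^{k_n}e)\geq1$. Let $c_n$ be the projection of $[e,g_ne]$. The infinite concatenation $c_1^{k_1}c_2^{k_2}\cdots$ is a loop in $T/G$. Its lift from $e$ would pass through the points $g_1^{k_1}\cdots g_n^{k_n}e$, which do not converge. Hence each point has a ball that is disjoint from all its non-trivial translates.
\end{remark}

\subsection{Proof of Theorem \ref{modulus}}

\begin{proof}[Proof of Theorem \ref{modulus}]
Suppose that the lower limit is $0$. For each $t$, the image of an $\omega$-continuous path is covered by $\lceil1/t\rceil$ sets of diameter at most $C\omega(t)$. So it has two-dimensional Hausdorff measure zero. By Szpilrajn's theorem \cite[Theorem VII.2]{HW} it has dimension at most one, and hence is lean. Proposition \ref{tree} gives the action.

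If the lower limit is positive, then all $1/2$-H\"older paths are $\omega$-continuous. Suppose that they lift uniquely through $p:T\to M$, where $T$ is an $\bbr$-tree. We first show that a Lipschitz map $f$ from an $\bbr$-tree $S$ to $M$ lifts to $T$, with any prescribed lift of a root $o$. Let $\wt f(v)$ be the endpoint of the lift of $f$ along $[o,v]$. By uniqueness, $\wt f$ is continuous on every arc. If it were discontinuous at $v$, there would be points $v_n$ with $\sum_nd(v,v_n)<\infty$ and with $\wt f(v_n)$ bounded away from $\wt f(v)$. Let $q$ run through $v,v_1,v,v_2,\dots$ along arcs at constant speed, with $q(1)=v$. The Lipschitz path $f\circ q$ has a lift that agrees with $\wt f\circ q$ on $[0,1)$. This lift is discontinuous at $1$, a contradiction.

Now identify $\Delta$ with its image under a Lipschitz embedding in $M$. By Lemma \ref{sierpinski} and the previous paragraph, the lifts of $P$ and $P_0$ from a common point end at the same point. Here we use that $P$, being $1/2$-H\"older, has only one such lift. Applying this to each half of $P$ shows that the lift of $P_1$ ends there too. So $\partial\Delta$ lifts to a simple closed curve in $T$, which is impossible.
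\end{proof}

\section{Appendix: A Proof of Proposition \ref{obstruction}}\label{appendix}

We magnify $\gamma$ at a time when it is covering area at a positive rate. The limiting curve has no narrow subpaths, and this forces it to move backward many times along one horizontal line. A count of heights then shows that $\gamma$ cannot visit all horizontal lines in order. The gradual rotation of chords in Step 3 is in the spirit of lower bounds for the universal traveling salesman problem \cite{HKL,Kravaris}.

\begin{proof}[Proof of Proposition \ref{obstruction}]
Suppose that $|\gamma(t)-\gamma(t')|\leq C|t-t'|^{1/2}$ for all $t,t'$.

\smallskip
\noindent\emph{Step 1: Visiting times.} Let $K$ be the set of $(t,v,s)\in I^3$ with the following property: for all $v_1\leq\dots\leq v_m$ in $[0,v]$ there are $t_1\leq\dots\leq t_m$ in $[0,t]$ with $\gamma(t_i)=(v_i,s)$. By compactness $K$ is closed, and by hypothesis it contains $\{1\}\times I^2$. Hence
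\[\tau(v,s)=\min\{t\mid(t,v,s)\in K\}\]
is a Borel function on $I^2$ that is non-decreasing in $v$. Let $t_*$ be the last time in $[0,\tau(v,s)]$ at which $\gamma$ is at $(v,s)$. Appending $v$ to each list $v_1,\dots,v_m$ shows that $(t_*,v,s)\in K$. So $t_*=\tau(v,s)$, and $\gamma\circ\tau$ is the identity of $I^2$.

\smallskip
\noindent\emph{Step 2: Magnification.} For an interval $J$ we have $\tau^{-1}(J)\subseteq\gamma(J)$, and so $\area\tau^{-1}(J)\leq C^2|J|$. The function $t\mapsto\area\tau^{-1}([0,t])$ is thus Lipschitz and rises from $0$ to $1$. It has a derivative $a>0$ at some $t_0\in(0,1)$. For a sequence $\lambda_k\downarrow0$, $t\in I$, and intervals $J\subseteq I$, put
\begin{align*}
g_k(t)&=\lambda_k^{-1/2}\big(\gamma(t_0+\lambda_kt)-\gamma(t_0)\big),\\
R_k(J)&=\lambda_k^{-1/2}\big(\tau^{-1}(t_0+\lambda_kJ)-\gamma(t_0)\big).
\end{align*}
The $g_k$ are $1/2$-H\"older with constant $C$, so we may assume that they converge uniformly to a path $g=(x,y)$ with the same property. We have:
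\begin{enumerate}
\item[(a)] $R_k(J)\subseteq g_k(J)$ and $\area R_k(J)\to a|J|$.
\item[(b)] If all points of $J$ precede all points of $J'$, and $z\in R_k(J)$ and $z'\in R_k(J')$ have the same height, then $z$ lies to the left of $z'$.
\end{enumerate}
Let $\kappa=a/C^2$. For a closed interval $J$, (a) gives $\area g(J)\geq a|J|\geq\kappa(\diam g(J))^2$. Therefore:
\begin{enumerate}
\item[(c)] If $J$ is non-degenerate, the orthogonal projection of $g(J)$ to any line has positive length, and this length is at least $\kappa\diam g(J)$.
\end{enumerate}

\smallskip
\noindent\emph{Step 3: Rotating chords.} A \emph{chord} is a pair $t<t'$ with $g(t)\neq g(t')$, and its \emph{direction} is that of $\xi=g(t')-g(t)$. Suppose that $\xi$ makes an angle $\varphi<\arctan\kappa$ with a unit vector $e$. We claim that $[t,t']$ contains a chord of direction $e$ having $t$ or $t'$ as an endpoint.

Let $h$ be the component of $g$ perpendicular to $e$. Let $t_1$ be the last time in $[t,t']$ with $h(t_1)=h(t)$, and let $t_2$ be the first time in $[t_1,t']$ with $h(t_2)=h(t')$. On $[t_1,t_2]$ the function $h$ stays between $h(t)$ and $h(t')$. By (c),
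\[|g(t_2)-g(t_1)|\leq\kappa^{-1}|\xi|\sin\varphi<|\xi|\cos\varphi=\langle\xi,e\rangle.\]
The vectors $g(t_1)-g(t)$ and $g(t')-g(t_2)$ are multiples of $e$, and by this inequality one of them is a positive multiple. This proves the claim. Every open interval contains a chord, so by finitely many applications of the claim it contains chords in all directions.

\smallskip
\noindent\emph{Step 4: Long backward sequences.} Call a height \emph{regular} if it is not the value of $y$ at a local extremum in $(0,1)$. All but countably many heights are regular. By (c), $y$ is constant on no interval, so the times with regular height are dense. In a given open interval, take a chord of direction $(-1,0)$, move its endpoints slightly to times with regular height, and apply Step 3 with $e=(-1,0)$. We obtain times $t<t'$ in that interval such that $y(t)=y(t')$ is regular and $x(t)>x(t')$.

We now show by induction on $N$ that there are times $t_1<\dots<t_N$ in $(0,1)$ with a common regular height and with $x(t_1)>\dots>x(t_N)$. Given such times, choose disjoint open intervals $J_i\ni t_i$ so small that the sets $x(J_i)$ are disjoint. By regularity, each $y(J_i)$ is a neighborhood of the common height. Shrink $J_N$ so that $y(J_N)\subseteq y(J_i)$ for all $i$. Choose $t<t'$ in $J_N$ as in the previous paragraph, and for each $i<N$ choose a time in $J_i$ of height $y(t)$. These $N+1$ times have the required properties.

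\smallskip
\noindent\emph{Step 5: Counting heights.} Take $N>2/\kappa$ and times $t_1<\dots<t_N$ as in Step 4, with common height $s_0$. Choose $r>0$ so small that the intervals $J_i=[t_i,t_i+r^2]$ are disjoint subsets of $I$ and $\min x(J_i)>\max x(J_{i+1})$ for all $i<N$. For large $k$, the set $g_k(J_j)$ then lies strictly to the left of $g_k(J_i)$ whenever $i<j$.

Let $Y_{k,i}$ be the set of heights at which $R_k(J_i)$ has a horizontal slice of positive length. By (b), the sets $Y_{k,1},\dots,Y_{k,N}$ are pairwise disjoint for large $k$. By (a), $R_k(J_i)$ has area $ar^2+o(1)$ and diameter at most $Cr$, so $Y_{k,i}$ has measure at least $\kappa Cr-o(1)$. On the other hand, all these sets lie within $Cr+o(1)$ of $s_0$. Letting $k\to\infty$ gives $N\kappa Cr\leq2Cr$, contrary to the choice of $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} V.~N. Berestovskii and C.~P. Plaut, \emph{Covering $\bbr$-trees, $\bbr$-free groups, and dendrites}, Adv. Math. \textbf{224} (2010), 1765--1783.

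\bibitem{Bing} R.~H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons, and D. Yang, \emph{The signature of a rough path: uniqueness}, Adv. Math. \textbf{293} (2016), 720--737.

\bibitem{BCFK} J. Brazas, G.~R. Conner, P. Fabel, and C. Kent, \emph{On $\bbr$-trees, homotopies, and covering maps}, Pacific J. Math. \textbf{343} (2026), no.~2, 315--341. Statement numbers refer to arXiv:2401.08883.

\bibitem{BCFK2} J. Brazas, G.~R. Conner, P. Fabel, and C. Kent, \emph{Tree-like is not a transitive relation on paths}, arXiv:2603.16774.

\bibitem{CC} J.~W. Cannon and G.~R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. \textbf{153} (2006), 2648--2672.

\bibitem{FZ} H. Fischer and A. Zastrow, \emph{Generalized universal covering spaces and the shape group}, Fund. Math. \textbf{197} (2007), 167--196.

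\bibitem{Gavril} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem{HKL} M.~T. Hajiaghayi, R. Kleinberg, and T. Leighton, \emph{Improved lower and upper bounds for universal TSP in planar metrics}, Proc. 17th ACM--SIAM Symposium on Discrete Algorithms (2006), 649--658.

\bibitem{HL} B. Hambly and T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. (2) \textbf{171} (2010), 109--167.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kravaris} C. Kravaris, \emph{Lower bounds for the universal TSP on the plane}, arXiv:2412.16448.

\bibitem{MO} J.~C. Mayer and L.~G. Oversteegen, \emph{A topological characterization of $\bbr$-trees}, Trans. Amer. Math. Soc. \textbf{320} (1990), 395--415.

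\bibitem{MPS} F. Medwed, S. Paycha, and A. Schmeding, \emph{Metric geometry of the signature group for $p$-variation rough paths}, arXiv:2609.10875.

\bibitem{Moore} R.~L. Moore, \emph{Concerning upper semi-continuous collections}, Monatsh. Math. Phys. \textbf{36} (1929), 81--88.

\bibitem{Sagan} H. Sagan, \emph{Space-Filling Curves}, Springer, 1994.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Whyburn} G.~T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}

\end{document}
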